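# A short proof of the Catalanimal formula for LLT polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Haiman, Morse, Pun and Seelinger proved that explicit rational functions, the LLT Catalanimals, represent LLT polynomials in the subalgebras $\Lambda(X^{m,n})$ of the elliptic Hall algebra. We give a short proof of their theorem in full generality. Both sides of the formula satisfy the same Laplace expansion, by a lattice path involution on one side and by Lagrange interpolation on the other. This expansion and a two-variable computation let us pull the columns of the shapes apart, until only Neguț's formula for elementary symmetric functions is left. The "cuddliness" inequalities in the theorem follow by completing a square.

## 1. Introduction

Fix coprime integers $m>0$ and $n$, and put
$$\eta_i=\lceil in/m\rceil-\lceil (i-1)n/m\rceil\qquad(i\in\mathbb Z).$$
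This sequence has period $m$. We write $\chi(P)\in\{0,1\}$ for the truth value of $P$, and $\operatorname{Sym}$ for the sum over all permutations of $z_1,\dots,z_l$. The set $\mathbb N$ contains $0$.

### 1.1. The setting

Let
$$\Gamma(x)=\frac{1-qtx}{(1-x^{-1})(1-qx)(1-tx)}.$$
The shuffle product of symmetric rational functions $f,g$ over $\mathbb Q(q,t)$ is
$$f*g=\sum_{I\sqcup J}f(z_I)\,g(z_J)\prod_{i\in I,\,j\in J}\Gamma(z_i/z_j).$$
Schiffmann and Vasserot [SV] identified the algebra generated by the $z_1^a$, $a\in\mathbb Z$, with the positive half $\mathcal E^+$ of the elliptic Hall algebra. We normalize the isomorphism as in [B1], by $\psi(z_1^a)=p_1[-MX^{1,a}]$ with $M=(1-q)(1-t)$. Then
$$\iota(f)=\psi^{-1}\bigl(f[-MX^{m,n}]\bigr)$$
is an algebra homomorphism from symmetric functions to the shuffle algebra. The only other fact we need about $\mathcal E^+$ is **Neguț's formula** ([N, Propositions 6.1 and 6.7]; see [B2, §3.6] for this notation):
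$$\iota(e_d)=\operatorname{Sym}\left[\frac{z_1^{\eta_1}\cdots z_l^{\eta_l}}{\prod_{i<l}(1-qtz_i/z_{i+1})}\prod_{i<j}\Gamma(z_i/z_j)\right],\qquad l=dm.\tag{1}$$

### 1.2. The theorem

Let $\nu=(\nu_{(1)},\dots,\nu_{(k)})$ be a tuple of skew shapes, drawn in French notation. The box in column $i$ and row $j$ of $\nu_{(r)}$ has content $i-j$ and adjusted content $\tilde c=i-j+r/(k+1)$. A *diagonal* is the set of boxes with a given adjusted content.

A pair of boxes $(\square,\square')$ is *attacking* if $0<\tilde c(\square')-\tilde c(\square)<1$. Let $A(\nu)$ be the number of attacking pairs. An attacking pair is an *inversion* of a semistandard tableau $T$ on $\nu$ if $T(\square)>T(\square')$. The LLT polynomial
$$\mathcal G_\nu=\sum_Tq^{\operatorname{inv}T}x^T$$
is a symmetric function [LLT, HHLRU].

Choose integers $o_1\le\dots\le o_k<o_1+m$. The *stretching* $\nu^m$ replaces each box of content $c$ in $\nu_{(r)}$ by $m$ boxes in the same column, of contents $o_r+m(c-1)+i$ for $i=1,\dots,m$. Give the $i$th of these boxes the label $\eta_i$.

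Number the boxes of $\nu^m$ as $1,\dots,l$, so that their adjusted contents satisfy $\tilde c_1\le\dots\le\tilde c_l$. The order within a diagonal will not matter. Let $R_+=\{(i,j):i<j\}$. Let $R_q$, $R_t$, $R_{qt}$ be the subsets on which $\tilde c_j-\tilde c_i$ is $>0$, $\ge1$, $>1$, respectively. If box $i$ lies on the diagonal $D$, put
$$\lambda_i=(\text{label of box }i)+\chi(D\text{ contains the first box of a row})-\chi(D\text{ contains the last box of a row}).$$
The *LLT Catalanimal* is
$$H=\operatorname{Sym}\left[\frac{z^\lambda\prod_{R_{qt}}(1-qtz_i/z_j)}{\prod_{R_+}(1-z_j/z_i)\prod_{R_q}(1-qz_i/z_j)\prod_{R_t}(1-tz_i/z_j)}\right].$$

We need three statistics.

* $p$ is the total size of the diagonals of $\nu^m$ that contain no first box of a row.
* $n'=\sum_D\binom{|D|}2$, summed over the diagonals of $\nu^m$.
* $\mathcal A$ is the number of attacking pairs of $\nu^m$ whose boxes come, in the same order, from an attacking pair of $\nu$.

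**Theorem** ([B1, Theorem 8.3.1]).

(i) $H=(-1)^p(qt)^{-p-n'}q^{-\mathcal A}\,\iota(\mathcal G_\nu)$. *In particular, $H$ lies in the shuffle algebra.*

(ii) *$H$ is $(m,n)$-cuddly. That is:*

* (a) *if one of $(i,j)$, $(j,h)$ is in $R_q$ and the other is in $R_t$, then $(i,h)\in R_{qt}$;*
* (b) $\sum_i\lambda_i=ln/m$;
* (c) *for all $I\subseteq\{1,\dots,l\}$, writing $R^I=\{(i,j)\in R:i\in I,\ j\notin I\}$,*
$$\sum_{i\in I}\lambda_i+|R_+^I|-|R_q^I|-|R_t^I|+|R_{qt}^I|\le|I|\,n/m.$$

### 1.3. Previous work and what is new

Neguț [N] proved (i) for a single ribbon. The only proof of the general theorem that I know is the original one in [B1, §§4–8], and recent applications such as [GKQZ] quote it from there. Kim and Oh [KO] have a Jacobi–Trudi formula for the symmetric functions $s_\lambda[-MX^{m,n}]\cdot1$, which is a different statement.

The proof in [B1] has four stages.

1. It proves (ii), with all cases of equality, by two inductions on subsets of boxes.
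2. It places $H$ in the image of $\iota$, using Neguț's wheel condition theorem and slope criterion.
3. It computes the coproduct of $\iota^{-1}(H)$ from the coproduct of the elliptic Hall algebra.
4. It determines the remaining primitive term, using a principal specialization, Neguț's formula for power sums, and an involution on super tableaux.

What is new here is the proof. We show that $H$ and $\mathcal G_\nu$, suitably normalized, are the same linear combination of products of single columns. The argument uses no wheel conditions, slope filtration, coproduct, specialization or super tableaux, and it treats all $(m,n)$ at once. Part (i) no longer depends on part (ii), which becomes a short calculation.

I do not reprove (1). The original proof rests on it too, since it is equivalent to the power sum formula [N, Theorem 1.1] used in [B1, §§3.6 and 6]. To see this, put $\xi_j=qtz_{mj}/z_{mj+1}$, $s_1=1$ and $s_{j+1}=1+\xi_js_j$. The power sum formula says that inserting $s_d$ into the bracket in (1) gives $\iota((-1)^{d-1}p_d)$. Newton's identity then corresponds to the telescoping sum $s_d+\sum_{j<d}s_j(1-\xi_j)=d$.

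Several ideas below have precedents. The involution in §3.1 is that of Lindström and Gessel–Viennot [GV], and path models for LLT polynomials appear in [ABW, CGKM]. Alexandersson and Sulzgruber [AS] characterized vertical-strip LLT polynomials by linear relations. Section 4 uses a Demazure–Lusztig operator and, up to a symmetric factor, the two-variable case of the Cauchy kernel of [B2]. Sliding columns continuously is suggested by Mellit's toric braids [M].

## 2. Real contents

Adjoin $v=q^{1/2}$. Call a coset of $\mathbb Z$ in $\mathbb R$ a *class*.

A *diagram* is a pair $(\alpha,\beta)$ of finite subsets of $\mathbb R$ that meet each class in equally many points $a_1<\dots<a_N$ and $b_1<\dots<b_N$, with $a_j\le b_j$. The *column* $(a_j,b_j]$ has boxes of contents $a_j+1,\dots,b_j$ from top to bottom, and may be empty. We call $a_j$ its *top*.

Placed side by side, the columns of one class form a skew shape, and every skew shape arises this way. So a diagram is a tuple of skew shapes, with the real contents serving as adjusted contents. It has $\sum\beta-\sum\alpha$ boxes.

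Let $\gamma_c$ be the number of boxes of content $c$. Then
$$\gamma_{c+1}-\gamma_c=\chi(c\in\alpha)-\chi(c\in\beta),\qquad\sum_{a\in\alpha}\gamma_a=\sum_{b\in\beta}\gamma_{b+1}.\tag{2}$$
In the second identity, both sides count pairs of columns $i<j$ in one class with $a_j\le b_i$.

Only the northeast box of a nonempty diagonal $c$ can be last in its row, and it has an east neighbour exactly when $c\in\alpha$. Only the southwest box can be first in its row, and it has a west neighbour exactly when $c-1\in\beta$. So if $(\alpha,\beta)$ represents $\nu^m$, then
$$\lambda_i=(\text{label})+\chi(c\in\alpha)-\chi(c-1\in\beta)\ \text{ on diagonal }c,\qquad p=\sum_{b\in\beta}\gamma_{b+1}.\tag{3}$$

**The LLT side.** Let $\mathsf G(\alpha,\beta)=v^{-A}\mathcal G$, where $A$ and $\mathcal G$ are those of the diagram. Thus in each tableau an attacking pair contributes $v$ if it is an inversion and $v^{-1}$ otherwise.

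**The Catalanimal side.** For $s>0$ put
$$\omega_s(x)=\frac1{(1-x^{-1})(1-qx)(1-tx)}\cdot\begin{cases}v(1-tx)&s<1,\\1&s=1,\\1-qtx&s>1.\end{cases}$$
A *distribution* on a diagram is a partition $Z$ of the variables $z_1,\dots,z_l$ into sets $Z_c$ of sizes $\gamma_c$. Given integer labels $\eta(c)$ on the diagonals, its weight is
$$W(Z)=\prod_c\Bigl((qt)^{\binom{|Z_c|}2}\prod_{z\in Z_c}z^{\eta(c)}\Bigr)\ \prod_{\substack{a\in\alpha\\ z\in Z_a}}z\ \prod_{\substack{b\in\beta\\ z\in Z_{b+1}}}\frac{-qt}{z}\ \prod_{\substack{c<c'\\z\in Z_c,\ z'\in Z_{c'}}}\omega_{c'-c}(z/z').\tag{4}$$

Call a set of reals *admissible* if no two elements differ by an element of $\frac1m\mathbb Z\setminus\mathbb Z$. For admissible $\alpha$, define
$$\mathsf H(\alpha,\beta)=\sum_ZW(Z),$$
summed over the distributions on the **dilated** diagram $(m\alpha,m\beta)$, with labels $\eta(ma+i)=\eta_i$ for $a\in\alpha$ and $i\in\mathbb Z$. Admissibility makes the labels well defined.

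Both $\mathsf G$ and $\mathsf H$ are invariant under translation. We set both equal to $0$ on pairs that are not diagrams.

**Proposition 1.** *For every diagram with $\alpha$ admissible, $\mathsf H(\alpha,\beta)=\iota\,\mathsf G(\alpha,\beta)$.*

*Proof that Proposition 1 implies (i).* Give a box of content $c$ in $\nu_{(r)}$ the real content $c+\frac1m\bigl(o_r+\frac r{k+1}\bigr)$. These shifts increase with $r$ and differ by less than $1$. So we get a diagram $(\alpha,\beta)$ with the same attacking pairs as $\nu$. The set $\alpha$ is admissible, and $(m\alpha,m\beta)$ is exactly $\nu^m$ with its adjusted contents and labels.

In the definition of $H$, symmetrize first within each diagonal. The only factor that is not symmetric there is $\prod_{i<j}(1-z_j/z_i)^{-1}$, taken over that diagonal, and it symmetrizes to $1$. Using (3), we get
$$\mathsf H(\alpha,\beta)=(-1)^p(qt)^{p+n'}v^{A(\nu^m)}H,\qquad\mathsf G(\alpha,\beta)=v^{-A(\nu)}\mathcal G_\nu.$$

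It remains to check that $A(\nu^m)+A(\nu)=2\mathcal A$. Take two boxes of $\nu$ in different classes, with real contents $c<c'$. If $c'-c>1$, they give no attacking pairs in $\nu^m$. If $c'-c<1$, they give $m-\lfloor m(c'-c)\rfloor$ attacking pairs in the same order and one fewer in the opposite order. Hence $A(\nu^m)=2\mathcal A-A(\nu)$. ∎

## 3. The Laplace expansion

The next lemma moves one column into a class of its own. At $v=1$, its statement for $\mathsf G$ is the expansion of the dual Jacobi–Trudi determinant along a row. Throughout, $\epsilon>0$ is sufficiently small.

**Lemma 2.** *Let $\alpha',\beta\subset\mathbb R$ be finite with $|\beta|=|\alpha'|+1$, let $a\in\mathbb R$, and suppose that $\alpha'\cup\{a\}\cup\beta$ is admissible. For $b\in\beta\cap(a+\mathbb N)$, put $\beta'=\beta\setminus\{b\}$ and*
$$\kappa_b=(-1)^{|\alpha'\cap(-\infty,a)|+|\beta'\cap(-\infty,b)|}\ v^{|\alpha'\cap(a,b]|+|\beta'\cap(a,b]|},$$
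*counting only points in the class of $a$. Then for both $K=\mathsf G$ and $K=\mathsf H$,*
$$K(\alpha'\cup\{a\},\beta)=\sum_{b\in\beta\cap(a+\mathbb N)}\kappa_b\,K\bigl(\alpha'\cup\{a+\epsilon\},\ \beta'\cup\{b+\epsilon\}\bigr).\tag{5}$$
*We allow $a\in\alpha'$, in which case the left side is $0$.*

For example, take a row of two boxes, with $m=1$, $a=0$, $\alpha'=\{1\}$ and $\beta=\{1,2\}$. For $\mathsf G$, (5) reads $s_2=(s_2+qs_{11})-qs_{11}$. For $\mathsf H$ it reduces to $-qtx=q(1-tx)-q$, where $x=z_1/z_2$.

In both proofs we translate so that the class of $a$ is $\mathbb Z$. We may assume that some pair in (5) is a diagram.

### 3.1. Proof for $\mathsf G$

Consider a column $(a',b']$ in the class $\mathbb Z$, filled with entries $u_{a'+1}>\dots>u_{b'}$. Put $u_c=+\infty$ for $c\le a'$ and $u_c=-\infty$ for $c>b'$. View the column as a particle that is at $b'$ at time $0$, steps from $c$ to $c-1$ at time $u_c$, and ends at $a'$. As usual, the filling of a skew shape is semistandard exactly when its particles never meet.

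Ignoring the shift by $\epsilon$, the right side of (5) is a sum over the following configurations. There are tableaux on the other classes, and one particle starts at each point of $\beta\cap\mathbb Z$. One particle $y$ is marked; it starts at some $b$ and ends at $a$. The other particles end at the points of $\alpha'\cap\mathbb Z$ and do not meet each other.

The attacking pairs between $y$ and an unmarked column $u$ on $(a',b']$ carry the entries $(u_c,y_c)$ and $(y_c,u_{c+1})$, for $a<c\le b$, whenever these entries are finite. Assign factors $v^{\pm1}$ by the same rule to the pairs with an infinite entry. These extra factors cancel for $c<a'$ and for $c>b'$. Their product is therefore
$$v^{\chi(a'\in(a,b])+\chi(b'\in(a,b])},$$
which is the contribution of $u$ to the power of $v$ in $\kappa_b$.

For each $c$, at least one of $u_c>y_c$ and $y_c>u_{c+1}$ holds. So the two factors at $c$ multiply to $q$ if $u_c>y_c>u_{c+1}$, and to $1$ otherwise. Hence a configuration contributes
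$$\operatorname{sign}(\kappa_b)\,q^{\mathrm{cr}}\,w$$
to (5). Here $\mathrm{cr}$ counts the times that $y$ leaves a site on which another particle stays. The factor $w$ is $x^T$ times the contributions of the attacking pairs that involve another class. It depends on the particles only through the multiset of entries on each diagonal.

If $y$ meets another particle, exchange their trajectories before the first meeting. This is an involution on such configurations. It preserves $w$. It preserves $\mathrm{cr}$, since every event counted by $\mathrm{cr}$ comes after the first meeting. Particles keep their order until they meet, so $b$ is replaced by a neighbouring point of $\beta\cap\mathbb Z$, and the sign changes. These configurations therefore cancel.

In the remaining configurations no particles meet. Then $a\notin\alpha'$ and $\mathrm{cr}=0$. The sign is $+$, because $y$ has the same rank at the start and at the end. These configurations are the tableaux on $(\alpha'\cup\{a\},\beta)$, with their correct weights. ∎

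### 3.2. Proof for $\mathsf H$

Dilate by $m$, and keep the same letters for the dilated data. By admissibility, $\kappa_b$ is unchanged. Below, $c$ is an integer and only integer points are counted.

Take a distribution for the $b$th term of (5), and merge diagonal $c+\epsilon$ into diagonal $c$. This gives a partition $Z$ of the variables with
$$|Z_c|=|\alpha'\cap(-\infty,c)|+\chi(a<c)-|\beta\cap(-\infty,c)|,\tag{6}$$
together with marked elements $y_c\in Z_c$ for $a<c\le b$. The correspondence is bijective, and the sizes (6) do not depend on $b$. If the $b$th pair is not a diagram, then one of these $Z_c$ is empty and there are no markings.

Fix $Z$. Let $W$ be the product (4) for $Z$ and $(\alpha'\cup\{a\},\beta)$, with $a$ counted twice if $a\in\alpha'$. Let $W_{b,y}$ be the weight of the distribution given by $b$ and the marking $y$. It suffices to prove
$$\sum_{b,y}\kappa_bW_{b,y}/W=\chi(a\notin\alpha').\tag{7}$$

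**The ratio.** Let $U_c$ be $Z_c$ with its marked element, if any, removed. The numbers $g_c=|U_c|$ are the diagonal lengths of $(\alpha',\beta')$. By (2),
$$\ell_c:=g_c+\chi(c\in\alpha')=g_{c+1}+\chi(c\in\beta').$$
Comparing (4) factor by factor gives
$$\frac{\kappa_bW_{b,y}}W=\operatorname{sign}(\kappa_b)\frac{\prod_{u\in Z_{b+1}}(-u/qt)}{\prod_{u\in Z_a}u}\prod_{c=a+1}^b\left[\frac{q^{\ell_c}(-y_c/qt)^{\chi(c-1\in\beta')}}{(qt)^{g_c}\,y_c^{\chi(c\in\alpha')}}\cdot\frac{\prod_{u\in U_{c-1}}(1-qtu/y_c)\prod_{u\in U_{c+1}}(1-ty_c/u)}{\prod_{u\in U_c}(1-y_c/u)(1-qu/y_c)}\right].$$
Here $q^{\ell_c}$ collects $v^{g_c+g_{c+1}}$ from the new attacking pairs and $v^{\chi(c\in\alpha')+\chi(c\in\beta')}$ from $\kappa_b$.

The first fraction in the bracket equals
$$(-1)^{\chi(c-1\in\beta')}\,\frac{(y_c/qt)^{\ell_{c-1}}}{(y_c/q)^{\ell_c}}.$$
These signs, together with $\operatorname{sign}(\kappa_b)$, multiply to $(-1)^{g_a}$. Put $y_a=0$ and define the polynomials
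$$P_c(x)=\prod_{u\in U_c}(1-x/u),\qquad Q_c(x)=(x/qt)^{\ell_c}\prod_{u\in U_c}(1-qtu/x).$$
The ratio becomes
$$\frac{\kappa_bW_{b,y}}W=\pi_b\prod_{u\in Z_{b+1}}\frac{ty_b-u}{qt},\qquad\pi_b=\prod_{u\in Z_a}(-u)^{-1}\prod_{c=a+1}^b\frac{Q_{c-1}(y_c)\,P_c(ty_{c-1})}{Q_c(ty_c)\,P_c(y_c)}.\tag{8}$$

**The sum.** With $\ell_c=g_c+\chi(c\in\alpha')$, the expression $\pi_b$ makes sense for every integer $b\ge a$ and every marking $y_{a+1},\dots,y_b$. The polynomial $Q_b$ has leading term $(x/qt)^{\ell_b}$, and by (6),
$$\ell_b=|Z_{b+1}|-1+\chi(b\in\beta).$$
Lagrange interpolation at the points of $Z_{b+1}$ therefore gives
$$Q_b(x)=\sum_{y_{b+1}\in Z_{b+1}}Q_b(y_{b+1})\frac{P_{b+1}(x)}{P_{b+1}(y_{b+1})}+\chi(b\in\beta)\prod_{u\in Z_{b+1}}\frac{x-u}{qt},$$
where $P_{b+1}$ is formed with $y_{b+1}$ marked.

Set $x=ty_b$, multiply by $\pi_b$, and sum over $y_{a+1},\dots,y_b$. Writing $S_b=\sum_y\pi_bQ_b(ty_b)$, we get from (8)
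$$S_b-S_{b+1}=\begin{cases}\sum_y\kappa_bW_{b,y}/W&b\in\beta,\\0&b\notin\beta.\end{cases}$$
For large $b$ there are no markings, so $S_b=0$. The left side of (7) thus telescopes to
$$S_a=Q_a(0)\prod_{u\in Z_a}(-u)^{-1}=\chi(a\notin\alpha').\qquad∎$$

### 3.3. The expansion at the other end

The half-turn $(\alpha,\beta)\mapsto(-\beta,-\alpha)$ sends content $c$ to $1-c$. It preserves $\mathsf G$: work in finitely many variables, reverse the alphabet, and use the symmetry of $\mathsf G$.

For $\mathsf H$, replace a distribution $Z$ by $Z^*_{1-c}=\{z^{-1}:z\in Z_c\}$, and replace $n$ by $-n$. We compare the factors in (4).

* The factors $\omega$ and $(qt)^{\binom{|Z_c|}{2}}$ are unchanged.
* The label factors are unchanged, because $\eta_{1-i}$ for $-n$ equals $-\eta_i$ for $n$.
* The product of the two endpoint factors is unchanged, by the second identity in (2).

So the half-turn acts on $\mathsf H$ by inverting the variables and negating $n$. Lemma 2 holds for $-n$ too, and gives the following for both $K=\mathsf G$ and $K=\mathsf H$:
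$$K(\alpha,\beta'\cup\{b\})=\sum_{a\in\alpha\cap(b-\mathbb N)}\kappa^*_a\,K\bigl((\alpha\setminus\{a\})\cup\{a-\epsilon\},\ \beta'\cup\{b-\epsilon\}\bigr).\tag{9}$$
Here $|\alpha|=|\beta'|+1$ and $\alpha\cup\beta'\cup\{b\}$ is admissible. The coefficients $\kappa_a^*\in\pm v^{\mathbb Z}$ are the same for $\mathsf G$ and $\mathsf H$.

## 4. Sliding one column past another

This section is not needed when $m=1$.

**Lemma 3.** *Suppose that two tops $a_1,a_2$ of a diagram differ by an element of $\frac1m\mathbb Z\setminus\mathbb Z$, and that no other pair of tops differs by an element of $\frac1m\mathbb Z$. Then moving column $1$ by $\epsilon$ and moving column $2$ by $\epsilon$ give the same value of $\mathsf H$.*

*Proof.* Dilate and translate, so that the two columns are $(a_1,b_1]$ and $(a_2,b_2]$, with integer endpoints and
$$a_1\equiv b_1\not\equiv a_2\equiv b_2\pmod m.$$
Put $a=\max(a_1,a_2)$ and $b=\min(b_1,b_2)$. The choice of move affects only pairs of boxes, one from each column, whose contents differ by at most $1$. If $a\ge b$ there are no such pairs, so assume $a<b$.

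Since $(a_2-a_1)n/m\notin\mathbb Z$, the number
$$\delta_c=\lceil(c-a_1)n/m\rceil-\lceil(c-a_2)n/m\rceil-\lfloor(a_2-a_1)n/m\rfloor$$
lies in $\{0,1\}$. It is $0$ for $c\equiv a_1$ and $1$ for $c\equiv a_2\pmod m$. At content $c$, the label in column 1 minus the label in column 2 is $\delta_c-\delta_{c-1}$.

**Reduction to two variables.** For each $a<c\le b$, fix the unordered pair of variables in the two boxes of content $c$. Fix the positions of all other variables. Write $u_c$ for the variable in the unmoved column and $y_c$ for the one in the moved column.

Exactly one of the two columns has a box of content $a$. Call its variable $w$; it is in column 1 exactly when $\delta_a=1$. Likewise there is one variable $w'$ of content $b+1$, and it is in column 1 exactly when $\delta_b=1$. Interpret the missing one of $u_a,y_a$ as $0$, and the missing one of $u_{b+1},y_{b+1}$ as $\infty$. Put
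$$D(u,y)=(1-y/u)(1-qu/y),\qquad B(u,y;u',y')=(1-qtu/y')(1-ty/u').$$

If column 2 is moved, the weights (4) of these $2^{b-a}$ distributions add up to $Cv^{\delta_b-\delta_a}\Sigma$, where
$$\Sigma=\sum\ \prod_{c=a+1}^b\frac{u_c^{\delta_c-\delta_{c-1}}}{D(u_c,y_c)}\ \prod_{c=a}^bB(u_c,y_c;u_{c+1},y_{c+1}).$$
If column 1 is moved, they add up to $Cv^{\delta_a-\delta_b}\tilde\Sigma$, where $\tilde\Sigma$ has $y_c^{\delta_c-\delta_{c-1}}$ in place of $u_c^{\delta_c-\delta_{c-1}}$. The factor $C$ is the same in both cases. It is symmetric in each pair $u_c,y_c$, and includes $\omega_1$ for every pair of boxes of consecutive contents in the two columns. The powers of $v$ arise because the number of attacking pairs between the columns is
$$2(b-a)-1+\chi(y_a=w)+\chi(u_{b+1}=w').$$
So we must prove $\tilde\Sigma=q^{\delta_b-\delta_a}\Sigma$.

**An intertwiner.** Let $\mathsf T$ be the operator on rational functions of $u,y$ that is linear over symmetric functions and satisfies $\mathsf T1=1$ and $\mathsf Tu=y/q$. Then $\mathsf T(y-qu)=-(y-qu)/q$ and $\mathsf T(1/y)=1/(qu)$. Checking on $1$ and $u$ gives the operator identity $\mathsf Tu\mathsf T=y/q$. With $\mathsf T_0=\mathsf T^{-1}$ and $\mathsf T_1=q\mathsf T$, this says
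$$y^{\delta'-\delta}\,\mathsf T_\delta=\mathsf T_{\delta'}\,u^{\delta'-\delta}\qquad(\delta,\delta'\in\{0,1\}).\tag{10}$$

Define
$$(Lf)(u',y')=\frac{f(u,y)B(u,y;u',y')}{D(u,y)}+(u\leftrightarrow y).$$
Using $(y-qu)/D(u,y)=uy/(u-y)$, we find
$$(L1)(u',y')-(L1)(y',u')=t\Bigl(\frac1{y'}-\frac1{u'}\Bigr)\Bigl(\frac{uy}{u-y}+\frac{uy}{y-u}\Bigr)=0,$$
$$L(y-qu)=\frac{t\,uy}{u'y'}\,(y'-qu').$$
So $L$ respects both eigenspaces of $\mathsf T$, and $L\mathsf T=\mathsf TL$.

**Evaluating the sums.** The first factors $B(u_a,y_a;u,y)$ of $\Sigma$ and $\tilde\Sigma$ are
$$f=1-qtw/y\quad\text{and}\quad\tilde f=1-tw/u$$
if $\delta_a=1$, and the reverse if $\delta_a=0$. In both cases $\tilde f=q^{-\delta_a}\mathsf T_{\delta_a}f$.

For $c=a+1,\dots,b$ in turn, apply $Lu^{\delta_c-\delta_{c-1}}$ to $f$ and $Ly^{\delta_c-\delta_{c-1}}$ to $\tilde f$. By (10), the results $F$ and $\tilde F$ satisfy
$$\tilde F=q^{-\delta_a}\mathsf T_{\delta_b}F.$$
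They lie in the $\mathsf T$-stable span of $1$, $1/u$, $1/y$ and $1/(uy)$. Every $h$ in this span satisfies
$$(\mathsf Th)(\infty,w')=h(w',\infty),$$
since this holds for symmetric $h$ and for $h=1/y$.

If $\delta_b=1$, then $\Sigma=F(w',\infty)$ and $\tilde\Sigma=\tilde F(\infty,w')$, and we take $h=F$. If $\delta_b=0$, then $\Sigma=F(\infty,w')$ and $\tilde\Sigma=\tilde F(w',\infty)$, and we take $h=\mathsf T^{-1}F$. In both cases $\tilde\Sigma=q^{\delta_b-\delta_a}\Sigma$. ∎

## 5. Proof of Proposition 1

The difference $\mathsf E=\mathsf H-\iota\mathsf G$ satisfies (5) and (9), and these relations preserve the number of boxes. Fix that number $d$. Call an admissible set $\alpha$ *good* if $\mathsf E(\alpha,\beta)=0$ for every diagram $(\alpha,\beta)$ with $d$ boxes.

Regard $\alpha$ as a point of the cone $a_1<\dots<a_N$ in $\mathbb R^N$. The *walls* $a_j-a_i\in\frac1m\mathbb Z$ cut the cone into chambers. Inside a chamber each class has at most one column, and $\mathsf G$ and $\mathsf H$ depend only on the column lengths. So goodness is a property of the chamber.

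**Step 1: some chamber is good.** Suppose that all gaps $a_{i+1}-a_i$ exceed $d$, and let the column lengths be $d_1,\dots,d_N$. There are no attacking pairs, so $\mathsf G=e_{d_1}\cdots e_{d_N}$. Every factor $\omega_s$ between different columns equals $\Gamma$. So by (1),
$$\mathsf H=\iota(e_{d_1})*\dots*\iota(e_{d_N})=\iota\mathsf G.$$

**Step 2: goodness crosses walls.** Let $\alpha$ lie on exactly one wall, involving the tops $a$ and $a'$, in either order. Moving $a$ to $a-\epsilon$, or moving $a'$ to $a'+\epsilon$, leads into one adjacent chamber $\mathcal C$. Moving $a'$ to $a'-\epsilon$ leads into the other, $\mathcal C'$. Suppose that $\mathcal C$ is good.

If $a'-a\notin\mathbb Z$, crossing the wall changes no attacking pair, so it preserves $\mathsf G$. It preserves $\mathsf H$ by Lemma 3. Hence $\mathcal C'$ is good.

If $a'-a\in\mathbb Z$, then $\alpha$ is admissible, and (5) applied at the top $a'$ shows that $\alpha$ is good. Any diagram with tops $(\alpha\setminus\{a'\})\cup\{a'-\epsilon\}$ has second component $\beta'\cup\{b-\epsilon\}$ with $b\in a'+\mathbb N$. So it is the term indexed by $a'$ in an instance of (9). For $K=\mathsf E$, the left side of that instance vanishes because $\alpha$ is good. The only other possible term is indexed by $a$, and it vanishes because $\mathcal C$ is good. Since $\kappa^*_{a'}\ne0$, the chamber $\mathcal C'$ is good.

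Any two chambers are joined by a path that crosses finitely many walls, one at a time. So all chambers are good.

**Step 3: every admissible set is good.** Use induction on $|\alpha|$ minus the number of classes that meet $\alpha$. If this is $0$, then $\alpha$ lies in a chamber. Otherwise apply (5) at a top that shares its class with another top. The set of tops on the right side meets one more class, so it is good, and hence so is $\alpha$. ∎

This proves part (i) of the Theorem.

## 6. Proof of part (ii)

Condition (a) holds because differences of adjusted contents add.

Let $(\alpha,\beta)$ now denote the dilated diagram, which represents $\nu^m$. By (2) and (3), $\sum_i\lambda_i$ is the sum of the labels. Since $\eta_1+\dots+\eta_m=n$, this gives (b).

For (c), consider a pair $i<j$ with $i\in I$ and $j\notin I$. Its contribution to $|R_+^I|-|R_q^I|-|R_t^I|+|R_{qt}^I|$ is $1$ if $\tilde c_j=\tilde c_i$, is $-1$ if $\tilde c_j=\tilde c_i+1$, and is $0$ otherwise. So we may treat each class separately. Translate the class so that its endpoints lie in $m\mathbb Z$; diagonal $c$ then has label $\eta_c$.

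Let $x_c$ be the number of elements of $I$ on diagonal $c$. Put
$$\Delta_c=x_c-x_{c+1},\qquad h_c=\chi(c\in\beta)+\lceil cn/m\rceil-cn/m.$$
Then $\sum_c\Delta_c=0$, and $0\le h_c\le1$ because $\beta\subset m\mathbb Z$. At most $x_c(\gamma_c-x_c)$ pairs on diagonal $c$ contribute $1$. By (3), (2) and summation by parts, the left side of (c) minus the right side is at most
$$\begin{aligned}&\sum_cx_c\Bigl(\eta_c-\frac nm+\chi(c\in\alpha)-\chi(c-1\in\beta)+(\gamma_c-x_c)-(\gamma_{c+1}-x_{c+1})\Bigr)\\&\qquad=\sum_cx_c\,(h_c-h_{c-1}-\Delta_c)\\&\qquad=\sum_c\Bigl(\bigl(h_c-\tfrac12\bigr)\Delta_c-\tfrac12\Delta_c^2\Bigr)\ \le\ \frac12\sum_c\bigl(|\Delta_c|-\Delta_c^2\bigr)\ \le\ 0.\end{aligned}$$
The last inequality holds because the $\Delta_c$ are integers. ∎
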